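\documentclass[3p]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newdefinition{dfn}{Definition}
\newdefinition{expl}{Example}
\newproof{prf}{Proof}

\newcommand\eop{\hfill$\blacksquare$}
\newcommand\cR{\mathcal{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\FV{\mathrm{FV}}
\newcommand\SN{\mathrm{SN}}
\newcommand\CC{\mathrm{CC}}
\newcommand\Acc{\mathrm{Acc}}
\newcommand\Smax{\Sigma_{\max}}
\newcommand\I[1]{[\![#1]\!]}
\newcommand\To{\Rightarrow}
\newcommand\eeq{=_\eta}
\newcommand\nf{{\downarrow}}
\newcommand\val[1]{\widehat{#1}}
\newcommand\fa{\mathsf{a}}
\newcommand\fc{\mathsf{c}}
\newcommand\ff{\mathsf{f}}
\newcommand\fg{\mathsf{g}}
\newcommand\fh{\mathsf{h}}
\newcommand\fp{\mathsf{p}}
\newcommand\tA{\mathsf{A}}
\newcommand\tB{\mathsf{B}}

\begin{document}

\begin{frontmatter}
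\title{A short termination proof for rewriting with matching modulo $\beta\eta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blanqui's computability closure criterion for the termination of $\beta$-reduction combined with rewriting with pattern matching modulo $\beta\eta$. We first show that termination is invariant by $\eta$-equivalence. The usual computability lemmas then apply almost unchanged, and matching is handled by a structural induction on patterns. The rules need be neither $\beta$-complete nor $\eta$-complete. The published statement is false as it stands, so we prove it with a corrected hypothesis on recursive calls, namely the property used in the published proof. We also give a syntactic condition that implies this hypothesis.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
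\section{Introduction}

We are concerned with the termination of simply typed $\lambda$-calculus extended with rules such as
\[\mathsf{D}\,(\lambda x\;\mathsf{sin}\,(F\,x))~\to~\lambda x\;(\mathsf{D}\,F\,x)\times(\mathsf{cos}\,(F\,x)),\]
whose left-hand sides are patterns \cite{Mil91} matched modulo $\beta\eta$.

A standard tool is the computability method of Tait and Girard \cite{Tai67,GLT89}. Jouannaud and Okada applied it to higher-order rules \cite{JO91}, and their schema later became the {\em computability closure} \cite{BJO02}: a rule is accepted if its right-hand side can be built from the arguments of its left-hand side by operations that preserve computability.

Higher-order matching has been treated under various restrictions. In \cite{Bla00,FK19}, it is done as in Combinatory Reduction Systems \cite{KOR93}, without $\eta$. In \cite{Bla07}, only $\beta$-normal subterms are rewritten, and in \cite{NM25} all terms are $\beta\eta$-normal. Blanqui's main theorem in \cite[Theorem 8]{Bla16} concerns matching modulo $\beta\eta$ on arbitrary curried terms, with rules of any type, freely interleaved with $\beta$-reduction. We know of no other proof in this generality.

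The difficulty is that an abstraction can be a redex, and that a matched term differs from the instance of the left-hand side by $\eta$-conversions and $\beta$-expansions. In \cite{Bla16}, the rules are assumed to be closed under two completion operations. Computability is then shown to be preserved by $\eta$-equivalence (Lemma 20) and by ``leaf-$\beta$-expansion'' (Lemma 23), each time by a fourfold induction and a case analysis on the positions of redexes. We replace this development by three observations.

\begin{description}
\item[$\eta$ comes first.] Termination is invariant by $\eta$-equivalence, for reasons unrelated to computability. This passes to computability by the minimality of a fixpoint, without ranks.
\item[Abstractions are then harmless.] If a rule applies along the spine of $(\lambda xb)e\vec v$, then this term is $\eta$-equivalent to its head $\beta$-reduct. Such rewrite steps never have to be examined, and $\beta$-completeness becomes unnecessary.
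\item[Patterns are handled by structural induction.] All the leaves are expanded at once, provided that the induction carries both termination and computability.
\end{description}

The theorem cannot be proved exactly as printed: the looping rule $\ff\,(\lambda x\,Fx)\,\fa\to\ff\,F\,\fa$ satisfies its hypotheses. The reason is that recursive calls are compared with the instance of the left-hand side, while the induction is on the term that was matched. We prove the theorem under the hypothesis that this induction needs, for all the closure operations, all positive inductive types and possibly infinite sets of rules. Section \ref{sec-compare} describes each departure from the printed statement and gives a counterexample for each correction.

The closure, the interpretation of types and the idea of proving $\eta$-invariance are taken from \cite{Bla16}; the interpretation goes back to Mendler \cite{Men87}. The final induction on the closure, and the use of a well-founded relation distinct from the one that compares calls, follow \cite{Bla07}. Our contribution is the argument of Section \ref{sec-comp}, the corrections, and Corollary \ref{cor-stat}.

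Section \ref{sec-def} fixes the notations. Sections \ref{sec-comp} and \ref{sec-cc} contain the whole proof. Section \ref{sec-stat} derives a syntactic criterion, and Section \ref{sec-compare} compares our statement with the original one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and notations}
\label{sec-def}

\subsection{Terms}

Types are built from a set $\cB$ of base types with $\To$. Terms are built from typed variables and typed function symbols $\ff,\fg,\ldots$ by application and abstraction. They are always well-typed and taken modulo $\alpha$-equivalence. Substitutions preserve types, and $\theta[x{:=}e]$ maps $x$ to $e$ and agrees with $\theta$ elsewhere. A relation is {\em well-founded}, or {\em terminates}, if it has no infinite forward chain.

The proof relies on three classical results.
\begin{itemize}
\item The relation $\to_\beta$ terminates on simply typed terms \cite{San67,GLT89}.
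\item The relation $\to_\eta$ terminates and is confluent \cite{Pot78}. We write $t\nf$ for the $\eta$-normal form of $t$.
\item A monotone map $\Phi$ on a complete lattice has a least fixpoint, which is below every $X$ such that $\Phi(X)\le X$ \cite{Tar55}.
\end{itemize}

The equivalence $\eeq$ is stable by context and substitution. It preserves free variables and the number of occurrences of symbols. A set of terms is {\em $\eta$-stable} if it is a union of classes modulo $\eeq$. Since $(tu)\nf=t\nf\,u\nf$, two terms headed by variables or symbols are $\eta$-equivalent iff they have the same head and $\eta$-equivalent arguments.

\begin{lem}\label{lem-thin}
If $(\lambda xb)\vec e\eeq\fg\vec u$, where $\vec e$ may be empty, then $b\eeq dx$ for some $d$ with $x\notin\FV(d)$. Hence $\lambda xb\eeq d$, and $(\lambda xb)e\eeq b[x{:=}e]$ for all $e$.
\end{lem}

\begin{prf}
The term $(\lambda xb)\nf$ is headed by $\fg$. So $\lambda x(b\nf)$ is not $\eta$-normal, and must itself be an $\eta$-redex.\eop
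\end{prf}

\subsection{Patterns and rewriting}

We fix a set $\cR$ of rules $\ff\vec l\to r$, whose two sides have the same type and satisfy $\FV(r)\subseteq\FV(\vec l)$. A symbol is {\em defined} if it heads a left-hand side. The letter $\fc$ always denotes an undefined symbol. As in \cite[Theorem 8]{Bla16}, we assume that each $l_i$ is a {\em pattern} over $V=\FV(\vec l)$:
\[p~::=~\lambda x\,p~\mid~\fc\,p_1\ldots p_n~\mid~F\,b_1\ldots b_n\qquad(n\ge0),\]
where $x\notin V$, $F\in V$, and the $b_j$ $\eta$-reduce to distinct variables outside $V$. The {\em valuation} of a pattern by a substitution $\sigma$, the bound variables being chosen fresh for $\sigma$, is given by
\[\val\sigma(\lambda xp)=\lambda x\,\val\sigma(p),\qquad
\val\sigma(\fc\vec p)=\fc\,\val\sigma(\vec p),\qquad
\val\sigma(F\vec b)=a[\vec y{:=}\vec b]~\text{ if }F\sigma=\lambda\vec y\,a\text{ and }|\vec y|=|\vec b|.\]
It is undefined if some $F\sigma$ starts with too few abstractions; writing $\val\sigma(p)$ presupposes that it is defined. Note that $p\sigma\to_\beta^*\val\sigma(p)$.

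Let $t\mapsto_0r\sigma$ if $\ff\vec l\to r\in\cR$ and $t\eeq\ff\,\val\sigma(\vec l)$. The closure of $\mapsto_0$ by context is the relation $\to_{\cR,\beta\eta}$ of {\em rewriting with matching modulo $\beta\eta$} of \cite{Bla16}. To avoid completeness assumptions, we enlarge it when necessary, in the manner of extension rules \cite{PS81,Bla16}.

\begin{dfn}[Reduction]\label{def-red}
A relation $\mapsto$ is {\em extensional} if, whenever $tx\mapsto u$ and $x\notin\FV(t)$, there is $u'$ such that $t\mapsto u'\eeq\lambda xu$. If $\mapsto_0$ is extensional, let ${\mapsto}={\mapsto_0}$. Otherwise, let $t\mapsto\lambda\vec x\,u$ whenever $t\vec x\mapsto_0u$, where $\vec x$ are zero or more distinct variables not free in $t$.

Let $\to_\cR$ be the closure of $\mapsto$ by context, and ${\to}={\to_\beta\cup\to_\cR}$. A {\em reduct} of $t$ is a term $u$ such that $t\to u$. We write $\SN$ for the set of terms with no infinite reduction, and $\SN^T$ for those of type $T$.
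\end{dfn}

In both cases, $\to_\cR$ contains $\to_{\cR,\beta\eta}$ and:
\begin{description}
\item[(H1)] if $t'\eeq t\mapsto u$, then $t'\mapsto u$;
\item[(H2)] if $t\mapsto u$, then $\FV(u)\subseteq\FV(t)$ and $t\theta\mapsto u\theta$;
\item[(H3)] if $t\mapsto u$, then $t\nf$ is headed by a defined symbol;
\item[(H4)] $\mapsto$ is extensional.
\end{description}
Property (H2) holds because $\FV(\val\sigma(\vec l))=\FV(\vec l\sigma)$ and $\val\sigma(\vec l)\theta=\val{\sigma\theta}(\vec l)$. The others follow directly from the definition. By (H2), $\to$ is stable by substitution and creates no free variable. By (H3), a term headed by a variable or an undefined symbol can be reduced only in its arguments.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computability}
\label{sec-comp}

\subsection{Reduction and $\eta$-equivalence}

\begin{lem}\label{lem-sim}
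If $t\eeq u\to_\cR v$, then $t\to_\cR t'\eeq v$ for some $t'$. If $t\eeq u\to_\beta v$, then $t\to_\beta^*t'\eeq v$ for some $t'$.
\end{lem}

\begin{prf}
Suppose first that $t$ and $u$ are, in some order, $C[a]$ and $C[\lambda x\,ax]$ with $x\notin\FV(a)$. Say that $t$ {\em copies} the step $u\to v$ if one step of the same kind leads from $t$ to a term $\eta$-equivalent to $v$. This is clearly so if the redex is disjoint from the hole, lies in $a$, or is a $\beta$-redex having the hole in its body or argument. It is also so for an $\cR$-redex containing the hole, by (H1), and for the $\cR$-redex $ax$, by (H4). Only $\beta$-steps remain, in two situations:
\begin{enumerate}
\item[(i)] $u=C[\lambda x\,ax]$ and the redex is $ax$ or $(\lambda x\,ax)e$. Then $v=t$.
\item[(ii)] $u=C[a]$ and the redex is $ae$. Then $t\to_\beta u$.
\end{enumerate}
So $\cR$-steps are copied along any $\eta$-conversion, which proves the first claim.

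For the second claim, we use induction on $t$ along $\to_\beta$. If $v\eeq u$, take $t'=t$. Otherwise, follow the conversion $u\to_\eta^*u\nf\leftarrow_\eta^*t$. From $u$ to $u\nf$, (ii) does not arise and (i) would give $v\eeq u$, so the step is copied. From $u\nf$ to $t$, (i) does not arise, so every term met has a $\beta$-reduct $\eta$-equivalent to $v$ or to $u$. Thus either $t\to_\beta t'\eeq v$ and we are done, or $t\to_\beta t'\eeq u$ and the induction hypothesis applies to $t'$.\eop
\end{prf}

\subsection{Candidates}

\begin{dfn}[Candidate]
A {\em candidate} of type $T$ is an $\eta$-stable set $P\subseteq\SN^T$ that is stable by reduction and contains every term $(\lambda xb)e\vec v:T$ whose reducts are all in $P$.
\end{dfn}

Given a base type $\tB$ and, for each symbol $\fg:T_1\To\ldots\To T_n\To\tB$ and each $i\le n$, a set of terms $Q_{\fg,i}$, let
\[K_\tB(Q)=\{t\in\SN^\tB\mid\text{if }t\to^*\fg\vec u\text{, then }u_i\in Q_{\fg,i}\text{ for all }i\}.\]
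By definition, for every $t:\tB$,
\begin{equation}\label{eq-K}
t\in K_\tB(Q)\iff\text{all reducts of $t$ are in $K_\tB(Q)$ and, if $t=\fg\vec u$, then $u_i\in Q_{\fg,i}$ for all $i$.}
\end{equation}

\begin{lem}\label{lem-cand}
$\SN^T$ is a candidate. So is $K_\tB(Q)$ if every $Q_{\fg,i}$ is $\eta$-stable.
\end{lem}

\begin{prf}
Only $\eta$-stability needs an argument. Let $t\eeq u$. An infinite reduction from $u$ has infinitely many $\cR$-steps, since $\to_\beta$ terminates. By Lemma \ref{lem-sim}, it yields an infinite reduction from $t$. So $\SN$ is $\eta$-stable.

Now let $t\in K_\tB(Q)$ and $u\to^*\fg\vec u$. By Lemma \ref{lem-sim}, $t\to^*t'\eeq\fg\vec u$. Starting from $t'$, contract head $\beta$-redexes as long as possible. By Lemma \ref{lem-thin}, this does not change the class modulo $\eeq$. The result has base type and no head $\beta$-redex, so it is $\fg\vec t$ with $\vec t\eeq\vec u$. Hence $t_i\in Q_{\fg,i}$, and $u_i\in Q_{\fg,i}$.\eop
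\end{prf}

\begin{lem}\label{lem-exp}
\begin{enumerate}
\item[(a)] If $P$ is a candidate, $e\in\SN$ and $b[x{:=}e]\vec v\in P$, then $(\lambda xb)e\vec v\in P$.
\item[(b)] If $b\in\SN$, then $\lambda xb\in\SN$.
\end{enumerate}
\end{lem}

\begin{prf}
(a) The terms $b,e,\vec v$ are in $\SN$, and we use induction on them along $\to$. If one of $\lambda xb$, $(\lambda xb)e$, $(\lambda xb)ev_1$, \ldots\ is an $\cR$-redex then, by (H3) and Lemma \ref{lem-thin}, $(\lambda xb)e\vec v\eeq b[x{:=}e]\vec v$ and we are done. Otherwise, a reduct is either $b[x{:=}e]\vec v$, or a term $(\lambda xb')e'\vec v'$ obtained by reducing one of $b,e,\vec v$. The latter is in $P$ by the induction hypothesis, since $b[x{:=}e]\vec v\to^*b'[x{:=}e']\vec v'$.

(b) We use induction on $b$ along $\to$. If $\lambda xb$ is an $\cR$-redex, then $b\eeq dx$ and $\lambda xb\eeq d$ by Lemma \ref{lem-thin}, so $dx$, $d$ and $\lambda xb$ are in $\SN$. Otherwise, its reducts are the terms $\lambda xb'$ with $b\to b'$, which are in $\SN$ by the induction hypothesis.\eop
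\end{prf}

\subsection{Interpretation of types}

We fix a quasi-ordering $\ge_\cB$ on base types with well-founded strict part. Each symbol $\fg:\vec T\To\tB$ comes with a set $\Acc(\fg)$ of {\em accessible} indices. If $i\in\Acc(\fg)$, every base type occurring in $T_i$ must be strictly smaller than $\tB$, or be equivalent to $\tB$ and occur in $T_i$ only positively, that is, to the left of an even number of arrows.\footnote{In \cite[Section 4.7]{Bla16}, one takes all such indices if $\fg$ is a matched symbol, and none otherwise. Any choice will do here.}

Arrow types are interpreted by $\I{T\To U}=\{t:T\To U\mid tu\in\I U\text{ for all }u\in\I T\}$. Base types are interpreted one equivalence class $E$ at a time, by induction on $>_\cB$. Given a family $X$ of sets $X(\tB)$ of terms of type $\tB\in E$, let $\I T^X$ be the interpretation of $T$ obtained by using $X$ on $E$. Let
\[\Phi(X)(\tB)=K_\tB(Q^X),\]
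where $Q^X_{\fg,i}$ is $\I{T_i}^X$ if $i\in\Acc(\fg)$, and the set of all terms otherwise. By positivity, $\Phi$ is monotone for inclusion. We let $I$ be its least fixpoint and $\I\tB=I(\tB)$.

A term $t:T$ is {\em computable} if $t\in\I T$. Equivalently, $t\vec v$ is computable for all computable $\vec v$ such that $t\vec v$ has base type. A substitution is computable if it maps every variable to a computable term.

\begin{lem}\label{lem-comp}
\begin{description}
\item[(C1)] Computability is preserved by $\eta$-equivalence and by reduction.
\item[(C2)] Computable terms are in $\SN$, and $x\vec t$ is computable if $\vec t\in\SN$.
\item[(C3)] If $e\in\SN$ and $b[x{:=}e]\vec v$ is computable, then so is $(\lambda xb)e\vec v$. Hence $\lambda xb$ is computable iff $b[x{:=}e]$ is computable for every computable $e$.
\item[(C4)] A term $\fc\vec t$ is computable iff $\vec t\in\SN$ and those $t_i$ with $i\in\Acc(\fc)$ are computable.
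\end{description}
\end{lem}

\begin{prf}
We first show that the sets $I(\tB)$, $\tB\in E$, are $\eta$-stable, assuming this for the smaller classes. Observe that the interpretation of $\vec U\To\tA$ is $\eta$-stable as soon as that of $\tA$ is. Let $X(\tB)$ be the greatest $\eta$-stable subset of $I(\tB)$. Then every $Q^X_{\fg,i}$ is $\eta$-stable, and so is $\Phi(X)(\tB)$ by Lemma \ref{lem-cand}. As $\Phi(X)\subseteq\Phi(I)=I$, we get $\Phi(X)\subseteq X$. Therefore $I=X$.

By Lemma \ref{lem-cand} again, every $\I\tB$ is a candidate. With Lemma \ref{lem-exp}(a), this gives (C1) and the first part of (C3) at base types, hence at all types by adding computable arguments.

We prove (C2) by induction on the type. At a base type, $x\vec t$ is in $\SN$ and never reduces to a term headed by a symbol. At an arrow type, if $t$ is computable, then so is $ty$ for a variable $y$, and thus $t\in\SN$. If $u$ is computable, then $u\in\SN$, so $x\vec tu$ is computable. The second part of (C3) now follows.

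At a base type, (C4) follows from (C1), since $\fc\vec t$ can be reduced only in its arguments. At other types, add variables for the direct implication and arbitrary computable arguments for the converse, and use (C2).\eop
\end{prf}

\subsection{Handling patterns}

\begin{lem}\label{lem-pat}
If $\ff\vec l\to r\in\cR$, $t\eeq\val\sigma(l_i)$ and $t$ is computable, then $l_i\sigma$ is computable.
\end{lem}

\begin{prf}
By (C1), $\val\sigma(l_i)$ is computable. So it suffices to prove the following, for every subpattern $p$ of $l_i$ and every computable substitution $\theta$ of the variables bound above $p$:
\[\text{(a) if $\val\sigma(p)\theta$ is in $\SN$, so is $p\sigma\theta$;}\qquad
\text{(b) if $\val\sigma(p)\theta$ is computable, so is $p\sigma\theta$.}\]
We use induction on $p$.
\begin{itemize}
\item $p=F\vec b$. Each $b_j\theta$ is $\eta$-equivalent to a value of $\theta$, hence is in $\SN$. The term $p\sigma\theta$ reduces to $\val\sigma(p)\theta$ by $|\vec b|$ head $\beta$-steps, whose arguments are the $b_j\theta$. So (a) follows from Lemma \ref{lem-exp}(a), and (b) from (C3).
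\item $p=\lambda xq$, with $x$ fresh. Here (a) follows from (a) for $q$ and Lemma \ref{lem-exp}(b). By (C3), (b) follows from (b) for $q$, applied to $\theta[x{:=}e]$ for each computable $e$.
\item $p=\fc\vec p$. Here (a) follows from (a) for $\vec p$. By (C4), (b) follows from (a) and (b) for $\vec p$.\eop
\end{itemize}
\end{prf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computability closure}
\label{sec-cc}

A {\em call} is a pair $(\ff,\vec t)$ such that $\ff\vec t$ is well-typed. Let $\Smax$ be the set of calls such that $\vec t$ are computable and $\ff\vec t$ has base type. Given a relation $>$ on calls, the {\em computability closure} $\CC_\ff(\vec l)$ is the least set of terms $\CC$ closed under the operations of Figure \ref{fig-cc}. These are the operations I to VI of \cite{Bla16}, where (undef-basic) is a special case of (undef).

\begin{figure}[ht]
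\caption{Operations defining $\CC=\CC_\ff(\vec l)$\label{fig-cc}}
\begin{center}
\fbox{\begin{tabular}{rl}
(arg)&$l_i\in\CC$\\
(var)&$x\in\CC$ if $x\notin\FV(\vec l)$\\
(undef)&$\fc\in\CC$ if $\fc$ is undefined\\
(app)&$tu\in\CC$ if $t,u\in\CC$\\
(abs)&$\lambda xt\in\CC$ if $t\in\CC$ and $x\notin\FV(\vec l)$\\
(red), (eta)&$u\in\CC$ if $t\in\CC$, and $t\to u$ or $t\eeq u$\\
(subterm-basic)&$u\in\CC$ if $C[u]\in\CC$, $C$ binds no free variable of $u$, $u:\tB$ and $\I\tB=\SN^\tB$\\
(subterm-acc)&$t_i\in\CC$ if $\fg\vec t\in\CC$ has base type and $i\in\Acc(\fg)$\\
(subterm-abs)&$t\in\CC$ if $\lambda xt\in\CC$ and $x\notin\FV(\vec l)$\\
(subterm-app)&$t\in\CC$ if $tx\in\CC$ and $x\notin\FV(t)\cup\FV(\vec l)$\\
(rec)&$\fg\vec m\in\CC$ if $\vec m\in\CC$ and $(\ff,\vec l)>(\fg,\vec m)$
\end{tabular}}
\end{center}
\end{figure}

Comparing arguments by the subterm ordering is not enough to ensure termination:

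\begin{expl}\label{ex-loop}
Let $\fa:\tA$ and $\ff:(\tA\To\tA)\To\tA\To\tA$, with the single rule
\[\ff\,(\lambda x\,Fx)\,\fa~\to~\ff\,F\,\fa.\]
Compare calls of $\ff$ by the multiset extension of the subterm ordering. Then $F$ and $\fa$ are in the closure by (arg) and (eta), and the right-hand side is in it by (rec). Yet, with $F\sigma=\lambda xx$, the term $\ff\,(\lambda xx)\,\fa$ rewrites to itself.
\end{expl}

The decrease must therefore be measured from the arguments that were actually matched.

\begin{dfn}[Validity for matching]\label{def-valid}
The relation $>$ is {\em valid for matching} if there is a well-founded relation $\succ$ on $\Smax$ such that, for calls belonging to $\Smax$:
\begin{description}
\item[(V1)] $(\ff,\vec t)\succ(\ff,\vec u)$ if $\vec u$ is obtained from $\vec t$ by one reduction step in one argument;
\item[(V2)] $(\ff,\vec s\vec w)\succ(\fg,(\vec m\theta)\vec v)$ if $\ff\vec l$ is a left-hand side, $(\ff,\vec l)>(\fg,\vec m)$, $\vec s\eeq\val\theta(\vec l)$, and the terms $\vec l\theta$ and $x\theta$, for $x\notin\FV(\vec l)$, are computable.
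\end{description}
\end{dfn}

\begin{thm}\label{thm-main}
Assume that $>$ is valid for matching and that $r\in\CC_\ff(\vec l)$ for every rule $\ff\vec l\to r$. Then $\to$ terminates. In particular, ${\to_\beta}\cup{\to_{\cR,\beta\eta}}$ terminates.
\end{thm}

\begin{prf}
It suffices to prove that all symbols are computable. Indeed, $t\theta$ is then computable for every term $t$ and computable $\theta$, by induction on $t$ with (C3) for abstractions, and we conclude by (C2), taking the identity for $\theta$.

So we prove that $\ff\vec t$ is computable for all $(\ff,\vec t)\in\Smax$, by induction on $\succ$. By (\ref{eq-K}), we need only consider its reducts. Those obtained by reducing an argument are computable by (C1), (V1) and the induction hypothesis. Any other reduct has the form $(\lambda\vec x\,u)\vec e\vec w$, where $\vec t=\vec d\vec e\vec w$, $|\vec e|=|\vec x|\ge0$ and $\ff\vec d\vec x\mapsto_0u$, with $\vec x$ not free in $\vec d$. By (C3), it is computable if $u[\vec x{:=}\vec e]$ is. Let $\vec s=\vec d\vec e$. As $\mapsto_0$ is stable by substitution, $\ff\vec s\mapsto_0u[\vec x{:=}\vec e]$. We are thus left to prove that $r\sigma$ is computable when $\ff\vec l\to r\in\cR$ and $\vec s\eeq\val\sigma(\vec l)$.

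By Lemma \ref{lem-pat}, $\vec l\sigma$ are computable. Let $\Theta$ be the set of substitutions that agree with $\sigma$ on $\FV(\vec l)$ and map the other variables to computable terms. It is not empty, and $r\theta=r\sigma$ for $\theta\in\Theta$. We show by induction on the closure that every $\theta\in\Theta$ maps its elements to computable terms.
\begin{description}
\item[(arg), (var), (app)] These are immediate.
\item[(undef), (red), (eta)] Use (C4) for the first and (C1) for the others.
\item[(subterm-basic)] The term $u\theta$ is a subterm of a computable term, so $u\theta\in\SN^\tB=\I\tB$.
\item[(subterm-acc)] Use (\ref{eq-K}).
\item[(abs), (subterm-app)] Let $e$ be computable, so that $\theta'=\theta[x{:=}e]\in\Theta$. For (abs), $t\theta'$ is computable and (C3) applies. For (subterm-app), $(t\theta)e=(tx)\theta'$ is computable.
\item[(subterm-abs)] The term $t\theta$ is a reduct of the computable term $((\lambda xt)\theta)(x\theta)$.
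\item[(rec)] The terms $\vec m\theta$ are computable by the inner induction hypothesis. Let $\vec v$ be computable terms such that $\fg(\vec m\theta)\vec v$ has base type. Since $\val\theta(\vec l)=\val\sigma(\vec l)$, (V2) gives $(\ff,\vec t)\succ(\fg,(\vec m\theta)\vec v)$. So $\fg(\vec m\theta)\vec v$ is computable by the outer induction hypothesis.\eop
\end{description}
\end{prf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples of orderings valid for matching}
\label{sec-stat}

We now show that subterm comparisons are correct as soon as they cross a symbol. For patterns $p$ and $m$ over $V$, let $p\rhd m$ if $\FV(m)\subseteq V$ and $m$ is a subterm of $p_i$ for some subterm $\fc\vec p$ of $p$.

We use statuses as in \cite[Section 4.5.1]{Bla16}. Let $\ge_\cF$ be a quasi-ordering on symbols with well-founded strict part. Give each symbol $\ff$ a filter $\varphi_\ff$, which selects a fixed sequence of its arguments, and a status, lexicographic or multiset. Equivalent symbols must have the same status and, if it is lexicographic, filters of the same length. Let $(\ff,\vec l)\rhd_{\mathrm{stat}}(\fg,\vec m)$ if either $\ff>_\cF\fg$, or $\ff\simeq_\cF\fg$ and $\varphi_\ff(\vec l)$ is greater than $\varphi_\fg(\vec m)$ in the extension of $\rhd$ given by the status.

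\begin{lem}\label{lem-depth}
There is a map $\delta$ from $\SN$ to ordinals that is invariant by $\eeq$, does not increase by reduction, and satisfies the following whenever $\val\theta(p)$ is defined and $p\theta\in\SN$: $\delta(\val\theta(p))=\delta(p\theta)$, and $\delta(p\theta)>\delta(m\theta)$ if $p\rhd m$.
\end{lem}

\begin{prf}
For $t\in\SN$, let $\vec z$ denote distinct fresh variables such that $t\vec z$ has base type. Then $t\vec z\in\SN$, since $t\eeq\lambda\vec z\,t\vec z$. Let $t\sqsupset u_i$ whenever $t\vec z\to^*\fc\vec u$. In this case, $t\eeq\lambda\vec z\,t\vec z\to^*\lambda\vec z\,\fc\vec u$. By Lemma \ref{lem-sim}, an infinite $\sqsupset$-chain from $t$ would thus give a reduction from $t$ through terms with unboundedly many occurrences of symbols. So $\sqsupset$ is well-founded on $\SN$, and we let $\delta(t)=\sup\{\delta(u)+1\mid t\sqsupset u\}$.

The map $\delta$ is invariant by bijective renaming, so any one choice of $\vec z$ can be used to compute it. Hence it does not increase by reduction, and $\delta(tz)=\delta(t)$ if $z\notin\FV(t)$.

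Let $D_\alpha=\{t\in\SN\mid\delta(t)\le\alpha\}$. Its elements of type $\tB$ form the set $K_\tB(Q)$, where $Q_{\fc,i}=\bigcup_{\gamma<\alpha}D_\gamma$ and defined symbols are unconstrained. By induction on $\alpha$ and Lemma \ref{lem-cand}, this set is a candidate and, by adding $\vec z$, $D_\alpha$ is $\eta$-stable. By Lemma \ref{lem-exp}(a), $\delta$ is therefore invariant by head $\beta$-steps too. For terms in $\SN$, we get
\[\delta(\lambda xb)=\delta((\lambda xb)x)=\delta(b),\qquad
\delta(\fc\vec t)=\sup\{\delta(u)+1\mid u\text{ among }\vec t\vec z\},\qquad\delta(z)=0.\]
The equality $\delta(\val\theta(p))=\delta(p\theta)$ follows by induction on $p$.

Finally, follow the value of $\delta(q\theta)$ as $q$ descends from $p$ to $m$. It is unchanged when we enter an abstraction. It is also unchanged when we drop the last argument of $F\vec b$, which is $\eta$-equivalent to a fresh variable. It does not increase when we drop the last argument of $\fc\vec p$, and it decreases when we pass from $\fc\vec p$ to $p_i$.\eop
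\end{prf}

\begin{cor}\label{cor-stat}
The relation $\rhd_{\mathrm{stat}}$ is valid for matching. Hence ${\to_\beta}\cup{\to_{\cR,\beta\eta}}$ terminates if every right-hand side is in the closure defined with $\rhd_{\mathrm{stat}}$.
\end{cor}

\begin{prf}
Measure $(\ff,\vec t)\in\Smax$ by the class of $\ff$, and then by the sequence or multiset of the values of $\delta$ on $\varphi_\ff(\vec t)$, according to the status. The ordering of these measures is well-founded \cite{DM79}. Let $\succ$ hold if the measure decreases, or if it is unchanged and one argument is reduced. This relation is well-founded by (C2), and satisfies (V1). In (V2), Lemma \ref{lem-depth} gives $\delta(s_i)=\delta(m_j\theta)$ if $l_i=m_j$, and $\delta(s_i)>\delta(m_j\theta)$ if $l_i\rhd m_j$. So the measure decreases.\eop
\end{prf}

For instance, take the rule of the introduction, which is the example of \cite{Bla16}, with $\Acc(\mathsf{sin})=\{1\}$, $\mathsf{D}>_\cF\times$, and $\varphi_{\mathsf D}$ selecting the first argument. The variable $F$ is in the closure by (arg), (subterm-abs), (subterm-acc) and (subterm-app). So is $\mathsf{D}\,F$ by (rec), since $\lambda x\,\mathsf{sin}(Fx)\rhd F$. The right-hand side follows by (var), (undef), (app), (rec) and (abs). No rule has to be added.

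%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relation with the original statement}
\label{sec-compare}

Theorem 8 of \cite{Bla16} has the same patterns, closure operations and conclusion as Theorem \ref{thm-main}. It assumes that $>$ is the strict part of a {\em valid $\cF$-quasi-ordering}, and that $\cR$ is {\em $\beta$-complete} and {\em $\eta$-complete}.

\subsection{The ordering}

In \cite{Bla16}, validity requires $>$ to be stable by substitution and by adding arguments, and its union with the reduction of arguments to be well-founded on $\Smax$. The proof is by induction on this union. If we take it for $\succ$, then (V1) holds, and (V2) is the property needed there to apply the induction hypothesis to recursive calls. Definition \ref{def-valid} thus asks for nothing more than that proof uses.

The stability conditions, however, give (V2) only with $\vec l\theta$ in place of $\vec s$.\footnote{Even for this, stability must cover computable instances of the variables in $\FV(\vec m)-\FV(\vec l)$. It is used in this way in \cite[Lemma 3]{Bla16}, although Definition 6 there excludes these variables. On the literal reading, one could let $(\ff,\fa)>(\ff,y)$ for all variables $y$ and accept the looping rule $\ff\,\fa\to(\lambda y\,\ff\,y)\,\fa$.} They do give (V2) if, moreover, $(\ff,\vec s\vec w)\ge(\ff,(\vec l\theta)\vec w)$ whenever both calls are in $\Smax$ and $\vec s\eeq\val\theta(\vec l)$. Some additional hypothesis is necessary. Indeed, the comparison in Example \ref{ex-loop} belongs to the ordering $(\to^*\unrhd_{\mathsf s})_{\mathrm{mul}}$, which is valid \cite[Section 4.5]{Bla16}, and its rule satisfies vacuously the two completeness conditions recalled below.

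\subsection{The completeness conditions}

The condition of $\beta$-completeness asks that each rule of arrow type come with its extension to one more variable argument. We have not used it.

The condition of $\eta$-completeness concerns the rules $lk\to r$ such that $k\to_\eta^*F$ for a variable $F\notin\FV(l)$. It asks that $\cR$ contain $l\to s$ if $r=sk'$ with $k'\to_\eta^*F$ and $F\notin\FV(s)$, and $l\to\lambda F\,r$ otherwise. Say that a pattern is {\em permuting} if it is $\lambda\vec y\,F\vec b$, where $\vec b\nf$ is a permutation of $\vec y$ other than $\vec y$.

\begin{lem}\label{lem-ext}
If $\cR$ is $\eta$-complete and no left-hand side has a permuting last argument, then $\mapsto_0$ is extensional.
\end{lem}

\begin{prf}
Let $tx\mapsto_0r\sigma$ with $x\notin\FV(t)$. The rule used is $\ff\vec lk\to r$, with $t\eeq\ff\,\val\sigma(\vec l)$ and $\val\sigma(k)\eeq x$. So $k$ contains no symbol, and $k=\lambda\vec y\,F\vec b$. Each $y_j$ occurs in $\vec b$, since a vacuous abstraction survives $\eta$-reduction. As $k$ is not permuting, $k\to_\eta^*F$ and $F\sigma\eeq\val\sigma(k)\eeq x$. Since $x\notin\FV(t)=\FV(\vec l\sigma)$, we have $F\notin\FV(\vec l)$. Hence $\cR$ contains a rule $\ff\vec l\to r'$ with $r'\eeq\lambda F\,r$, and $t\mapsto_0r'\sigma\eeq\lambda x\,(r\sigma)$.\eop
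\end{prf}

In this case, $\to$ is exactly the relation of \cite{Bla16}. The interpretation of types is also the same: by (\ref{eq-K}), all the values of $\Phi$ are reducibility candidates in the sense of that paper, so restricting $\Phi$ to these does not change its least fixpoint.

With a permuting last argument, our hypotheses may refer to the larger relation of Definition \ref{def-red}. This case is overlooked in \cite[Lemma 21]{Bla16}, and the theorem fails for it if computability is defined from ${\to_\beta}\cup{\to_{\cR,\beta\eta}}$, even when (V2) is assumed:

\begin{expl}
Let $\fa:\tA$, $\fh:\tA\To\tA\To\tA$ and $k=\lambda y\lambda z\,Fzy:\tA\To\tA\To\tA$. The rules
\[\fh\,\fa\,y\to y,\qquad\fh\,\fa\to\lambda yy,\qquad\fp\,X\,G\,k\to\fp\,\fa\,(\fh X)\,k,\]
the last of type $\tA$, are $\beta$-complete and $\eta$-complete. A variable $x$ matches $k$, and so does every instance of $k$. Hence $\fp\,\fa\,G\,x$ does not terminate.

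Define computability from ${\to_\beta}\cup{\to_{\cR,\beta\eta}}$, with $\I\tA=\SN^\tA$. Let $\fc$ be an undefined symbol such that $t=\fc\,(\fp\,\fa\,G)$ has type $\tA$. Then $t$ is irreducible, but $\fh\,\fa\,t$ rewrites to $\fc\,(\lambda x\,\fp\,\fa\,G\,x)$. So $\fh\,\fa$ is not computable, whereas $\fh X$ and $k$ are.

On calls with computable arguments, put the calls of $\fp$ above those of $\fh$, and let $(\fp,s\,u\,v)>(\fp,\fa\,(\fh s')\,v')$ whenever $s\eeq s'$. The latter forces $s\ne\fa$, so it can be used at most once in a chain, even if arguments are reduced. This ordering is valid in the sense of \cite{Bla16}, satisfies (V1) and (V2), and puts the three right-hand sides in the closure.
\end{expl}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

Once its hypothesis on recursive calls is corrected, the computability closure criterion for matching modulo $\beta\eta$ needs little more than the one for plain matching: the invariance by $\eta$-equivalence that comes from Lemma \ref{lem-sim}, and one induction on patterns (Lemma \ref{lem-pat}). Neither completeness condition has to be checked.

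We have kept the restriction of \cite[Theorem 8]{Bla16} to patterns made of undefined symbols, which is used in the last case of Lemma \ref{lem-pat}. We have not considered rewriting modulo an equational theory, which is the subject of a separate result in that paper.

\end{document}
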